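\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Equidistribution and the areal Mahler measure]
{The rate of equidistribution for the areal Mahler measure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Pritsker proved that the zeros of squarefree integer polynomials become
equidistributed on the unit circle if the degree $n$ grows and the areal
Mahler measure is $e^{o(n)}$. We show that for areal measure at most
$e^{tn}$ the limiting angular discrepancy is
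$O(t^{1/4}\log^{1/2}(1/t))$, and that both exponents are optimal:
irreducible polynomials attain this bound, for arbitrarily small $t$, up
to a factor $\sqrt{\log\log(1/t)}$. The same polynomials show that a
logarithmic factor is needed in the quantitative form of Bilu's theorem.
We also find the exact order of the estimate for zero-free sectors and
for polynomials with multiple zeros.
\end{abstract}

\maketitle

\section{Definitions and the discrepancy estimate}

Let $P(z)=a_n\prod_{j=1}^n(z-z_j)=\sum_{k=0}^n a_kz^k\in\Z[z]$ have
degree $n\ge1$, with $a_0\ne0$. Write $\mu$ for the normalized arclength
on the unit circle $\T$, and $\D$ for the open unit disk. The Mahler
measure of $P$ and its areal analog are
\[
M(P):=\exp\left(\int\log|P|\,d\mu\right),\qquad
\|P\|_0:=\exp\left(\frac1\pi\iint_\D\log|P|\,dA\right).
\]
The second was introduced by Pritsker, who showed
\cite[Theorem 1.1]{Pr1} that
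\begin{align}\label{1.1}
\|P\|_0=M(P)\exp\left(\frac12\sum_{|z_j|<1}(|z_j|^2-1)\right)
\end{align}
and that $1\le\|P\|_0\le M(P)$. We use the normalized heights
\[
h(P):=\frac1n\log M(P),\qquad \eta(P):=\frac1n\log\|P\|_0,
\]
and the zero counting measure $\nu_P:=\frac1n\sum_j\delta_{z_j}$.
The main theorem of that paper \cite[Theorem 2.1]{Pr1} says that
$\nu_P\to\mu$ in the weak* topology along any sequence of polynomials
with simple zeros for which $n\to\infty$ and $\eta(P)\to0$. It contains
the one-dimensional case of Bilu's theorem \cite{Bi}, where the
assumption is $h(P)\to0$. Kelley \cite{Ke} recently extended it to
adelic heights. These results give no rate of convergence.

Let $\nu_P^*$ be the image of $\nu_P$ under $z\mapsto z/|z|$. The
angular discrepancy of $P$ is
\[
D(P):=\sup_A|\nu_P^*(A)-\mu(A)|,
\]
where $A$ runs over the arcs of $\T$. In terms of the classical height,
Mignotte \cite{Mi} obtained $D(P)\ll(h(P)+\log(2n)/n)^{1/3}$ for
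irreducible $P$. (Constants implied by $\ll$ and $O$ are absolute
throughout.) Baker and Masser \cite{BM} removed the degree term for
non-cyclotomic $P$, and extensions are given in \cite{AP} and \cite{CD}.
Combined with \eqref{1.3} below, Mignotte's bound gives the exponent
$1/6$ for $\eta(P)$.

Our estimate allows multiple zeros. If $m_\zeta$ is the multiplicity of
the zero $\zeta$, put
\[
\kappa(P):=\frac1{n^2}\sum_\zeta m_\zeta^2,
\]
so that $\kappa(P)=1/n$ when the zeros are simple.

\begin{theorem}\label{thm1.1}
Let $P\in\Z[z]$ have degree $n\ge1$, with $P(0)\ne0$. Write
$\eta=\eta(P)$, $\kappa=\kappa(P)$ and
\[
E:=\frac2{\sqrt3}\sqrt\eta+2\eta+\kappa\log\frac e\kappa .
\]
For every arc $A\subset\T$ with $\mu(A)=\ell$, we have
\begin{align}\label{1.2}
|\nu_P^*(A)-\ell|\le\frac1\pi\sqrt{E\log^+\frac{\ell^2}{E}}+8\sqrt E.
\end{align}
The moduli of the zeros satisfy
\begin{align}\label{1.3}
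\frac1{2n}\sum_{j=1}^n\bigl|\log|z_j|\bigr|\le h(P)\le\sqrt\eta+\eta.
\end{align}
\end{theorem}

The proof also gives \eqref{1.2} with
$E=2h(P)+\kappa\log(e/\kappa)$. It bounds a logarithmic energy by means
of the discriminant. This method was used for Lipschitz test functions
by Favre and Rivera-Letelier \cite{FRL} and by Pritsker \cite{Pr2}, and
the passage from energy to discrepancy goes back to Kleiner \cite{Kl}.
Comparisons of $M(P)$ with $\|P\|_0$ when both are small, in the spirit
of \eqref{1.3}, are due to Choi and Samuels \cite{CS}.

One consequence is that the assumption of simple zeros in Pritsker's
theorem can be replaced by a necessary and sufficient condition.

\begin{corollary}\label{cor1.2}
Suppose that $P_n\in\Z[z]$, $\deg P_n=n$, $P_n(0)\ne0$ and
$\|P_n\|_0^{1/n}\to1$. Then $\nu_{P_n}\to\mu$ in the weak* topology if
and only if the largest multiplicity of a zero of $P_n$ is $o(n)$.
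\end{corollary}

A simple zero at the origin, which is permitted in \cite{Pr1}, may be
divided out, as this changes $\|P_n\|_0$ only by the factor $\sqrt e$.

\section{Sharpness of the estimate}

Call a sequence $P_m\in\Z[z]$ \emph{admissible} if each $P_m$ has simple
zeros, $P_m(0)\ne0$ and $\deg P_m\to\infty$. For $t\ge0$, let
$\Delta(t)$ be the supremum of $\limsup_m D(P_m)$ over all admissible
sequences with $\limsup_m\eta(P_m)\le t$. Pritsker's theorem gives
$\Delta(0)=0$, while Theorem \ref{thm1.1} gives
\begin{align}\label{2.1}
\Delta(t)\le\left(\frac1{3^{1/4}\pi}+o(1)\right)
t^{1/4}\sqrt{\log\frac1t}\quad\text{as }t\to0.
\end{align}
The next theorem is our main result. It shows that neither the power of
$t$ nor the power of the logarithm in \eqref{2.1} can be improved.

\begin{theorem}\label{thm2.1}
There is a constant $c>0$ with the following property. For every
sufficiently small $t_0>0$, there exist
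$t\in[t_0,\,t_0\log^{20}(1/t_0)]$ and irreducible polynomials
$P_m\in\Z[z]$, with $P_m(0)=1$ and $\deg P_m\to\infty$, such that
\[
\lim_{m\to\infty}\eta(P_m)\le t,\qquad
\lim_{m\to\infty}h(P_m)=\frac{\sqrt t}2,
\]
and
\begin{align}\label{2.2}
\liminf_{m\to\infty}D(P_m)\ge
c\,t^{1/4}\sqrt{\frac{\log(1/t)}{\log\log(1/t)}}.
\end{align}
\end{theorem}

The inequality of Erd\H{o}s and Tur\'an \cite{ET} bounds $D(P)$ by a
multiple of $(n^{-1}\log\max_\T|P|)^{1/2}$, with no extra logarithmic
factor. Theorem \ref{thm2.1} shows at once that the maximum cannot be
replaced by $M(P)$, even for irreducible polynomials of large degree.

\begin{corollary}\label{cor2.2}
Let $0\le a<1/2$. There is no constant $C$ such that
\[
\limsup_{m\to\infty}D(P_m)\le C\sqrt h\,\log^a(1/h)
\]
for all admissible sequences of irreducible polynomials with
$h(P_m)\to h\in(0,1/2)$.
\end{corollary}

For $a=1/2$ such a constant does exist, by the remark after Theorem
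\ref{thm1.1}.

In two other situations, \eqref{1.2} has exactly the right order. The
first concerns short arcs. By \cite[Corollary 2.2]{Pr1}, the areal
measure grows geometrically when the zeros avoid a sector. We find the
order of the growth rate. For the Mahler measure, results of this kind
begin with Langevin \cite{La}.

\begin{theorem}\label{thm2.3}
For $0<\gamma\le1$, let $\eta_\gamma$ be the infimum of
$\liminf_m\eta(P_m)$ over all admissible sequences with no zeros in the
sector $|\arg z|<\gamma$. Then
\[
\gamma^4\ll\eta_\gamma\le\log^2\sec(\gamma/2)\ll\gamma^4.
\]
In particular, $\Delta(t)\gg t^{1/4}$ for every small $t>0$.
\end{theorem}

The second concerns multiple zeros. If $\eta(P)=0$, then \eqref{1.2}
gives $D(P)\ll\sqrt\kappa\log(e/\kappa)$.

\begin{proposition}\label{prop2.4}
There are products $P$ of cyclotomic polynomials, with
$\kappa=\kappa(P)$ arbitrarily small, for which
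$D(P)\gg\sqrt\kappa\,\log(1/\kappa)$.
\end{proposition}

Thus the bound $D(P)\ll\sqrt{E\log(1/E)}$ for small $E$ is best
possible, up to a constant, in the class of polynomials covered by
Theorem \ref{thm1.1}. For simple zeros our results leave two questions
open. We do not know whether the factor $\log\log(1/t)$ can be removed
from \eqref{2.2}, or whether $\Delta(t)$ is as large as the right side
of \eqref{2.2} for all small $t$.

\section{Measures on the circle and integer polynomials}

The polynomials in Theorem \ref{thm2.1} come from the following result
of Orloski and Sardari \cite{OS}, which extends a theorem of Smith
\cite{Sm} from the line to the plane. See also the introduction of
\cite{Lo} for this formulation.

\begin{theorem}[Smith, Orloski--Sardari]\label{thm3.1}
Let $\omega$ be a probability measure with compact support $K\subset\C$,
symmetric about the real axis. Suppose that
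$\int\log|Q|\,d\omega\ge0$ for all nonzero $Q\in\Z[z]$. Then there are
monic irreducible $R_m\in\Z[z]$ with $\deg R_m\to\infty$, whose zeros
eventually lie in any given neighborhood of $K$, and such that
$\nu_{R_m}\to\omega$ in the weak* topology.
\end{theorem}

The difficulty is to verify the infinitely many inequalities. Let $\tau$
be a positive measure on $\T$ with bounded density with respect to
$\mu$. Denote its mass by $|\tau|$, and put
\[
u_\tau(z):=\int\log|z-w|\,d\tau(w),\qquad
I(\tau):=-\int u_\tau\,d\tau=\sum_{k=1}^\infty\frac{|\hat\tau(k)|^2}k.
\]
We measure the failure of the inequalities by
\[
H(\tau):=\sup_Q\left(-\frac1{\deg Q}\int\log|Q|\,d\tau\right),
\]
where $Q$ runs over the irreducible polynomials of positive degree in
$\Z[z]$. Taking $Q(z)=z$ shows that $H(\tau)\ge0$. We have
$\int\log|Q|\,d\tau\ge-H(\tau)\deg Q$ for every nonzero $Q\in\Z[z]$.

Our first step is a measure whose discrepancy exceeds the square root of
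its energy by the full logarithmic factor, and for which $H$ is not much
larger than the energy.

\begin{proposition}\label{prop3.2}
Let $N$ be a sufficiently large integer, and put $L=\log N$ and
$\eps=N^{-10}/L$. There are a probability measure $\nu$ on $\T$ with
bounded density and an arc $A$, both symmetric about the real axis, such
that
\[
I(\nu)\le\eps,\qquad H(\nu)\ll\eps L^4,\qquad
\nu(A)-\mu(A)\gg\sqrt{\eps L}.
\]
\end{proposition}

The factor $L^4$ is larger than the gain in the discrepancy. We remove
it by passing to a suitable part of $\nu$.

\begin{theorem}\label{thm3.3}
Let $\nu$ be a probability measure on $\T$ with bounded density, and let
$J\ge1$ be an integer. Then $\nu=\nu_1+\dots+\nu_{J+1}$, where the
$\nu_j$ are positive measures with $|\nu_j|=2^{-\min(j,J)}$ and
\begin{align}\label{3.1}
\sum_{j=1}^{J+1}|\nu_j|\,H(\nu_j)\le I(\nu)+2^{-J}H(\nu).
\end{align}
\end{theorem}

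This splitting is modeled on the arithmetic Zariski decomposition of
Moriwaki \cite{Mo}, although the proof is independent of that theory.
Duality between measures and auxiliary polynomials, and the use of
resultants to check the inequalities of Theorem \ref{thm3.1}, are
familiar from \cite{Sm}, \cite{BMQS} and \cite{Lo}. We shall need
$J\ll\log L$ pieces, and choosing one of them is what costs the double
logarithm in \eqref{2.2}.

\section{Proofs}

\subsection{Proofs for Section 1}

Write $z_j=e^{-x_j+i\theta_j}$, $x^+=\max(x,0)$ and
$b=\frac1n\log|a_0|\ge0$, and let $\psi(x):=x-(1-e^{-2x})/2$ for
$x\ge0$. Since $M(P)=|a_0|\prod_{|z_j|<1}|z_j|^{-1}$, formula
\eqref{1.1} gives
\begin{align}\label{4.1}
h=h(P)=b+\frac1n\sum_jx_j^+,\qquad
\eta=\eta(P)=b+\frac1n\sum_j\psi(x_j^+).
\end{align}
From $e^{-2x}\ge(1-x)/(1+x)$ and $\psi'(x)\le2x$ we get
$x^2/(1+x)\le\psi(x)\le x^2$. The lower bound implies that
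\begin{align}\label{4.2}
x\le\psi(x)+\sqrt{\psi(x)},\qquad x\ge0.
\end{align}
Define
\[
\sigma_k(P):=\frac1n\sum_{j=1}^ne^{-k|x_j|}e^{ik\theta_j},\qquad k\ge1.
\]

\begin{lemma}\label{lem4.1}
For $0<r\le1$, we have
\[
\sum_{k=1}^\infty\frac{e^{-kr}}k|\sigma_k(P)|^2\le
\min\left\{2h,\ \frac2{\sqrt3}\sqrt\eta+2\eta\right\}
+\frac r2+\kappa\log\frac1r .
\]
\end{lemma}

\begin{proof}
The kernel $e^{-k|x-y|}$ is positive semidefinite on $\R$, and hence so
is its Schur complement $e^{-k|x-y|}-e^{-k|x|}e^{-k|y|}$. With
$\xi_{jl}=e^{-|x_j-x_l|+i(\theta_j-\theta_l)}$, this gives
$|\sigma_k(P)|^2\le n^{-2}\sum_{j,l}\operatorname{Re}\xi_{jl}^k$.
The sum in the lemma is therefore at most
\[
-\frac1{n^2}\sum_{j,l}\log|1-e^{-r}\xi_{jl}|.
\]
For the $\kappa n^2$ pairs with $z_j=z_l$ we use
$1-e^{-r}\ge re^{-r/2}$. For the other pairs we use
\[
|1-e^{-r}\xi|^2-e^{-r}|1-\xi|^2=(1-e^{-r})(1-e^{-r}|\xi|^2)\ge0,
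\qquad|\xi|\le1,
\]
together with $|w_j-w_l|=e^{\max(x_j,x_l)}|1-\xi_{jl}|$, where
$w_j=1/z_j$. We obtain the upper bound
\begin{align}\label{4.3}
\frac r2+\kappa\log\frac1r+\frac1{n^2}\sum_{j,l}\max(x_j^+,x_l^+)
-\frac1{n^2}\sum_{w_j\ne w_l}\log|w_j-w_l|.
\end{align}

The $w_j$ are the zeros of $z^nP(1/z)$, whose leading coefficient is
$a_0$. Let $Q_i$ be its distinct irreducible factors of positive degree,
with degrees $d_i$, leading coefficients $q_i$ and multiplicities $m_i$.
Their resultants and discriminants are nonzero integers. Hence the
product of $|w-w'|$ over all pairs with $Q_i(w)=Q_{i'}(w')=0$ and
$w\ne w'$ is at least $|q_i|^{-d_{i'}}|q_{i'}|^{-d_i}$, whether or not
$i=i'$. Raising this to the power $m_im_{i'}$ and multiplying, we find
\[
\prod_{w_j\ne w_l}|w_j-w_l|\ge\prod_i|q_i|^{-2nm_i}\ge|a_0|^{-2n}.
\]
So the last term of \eqref{4.3}, with its sign, is at most $2b$.

Let $y(t)$ be the nondecreasing step function on $(0,1)$ that takes the
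values $x_j^+$ on intervals of length $1/n$. The third term of
\eqref{4.3} equals $\int_0^12t\,y(t)\,dt$. By \eqref{4.1}, it is at most
$2(h-b)$. By \eqref{4.1}, \eqref{4.2} and the Cauchy--Schwarz
inequality, it is also at most $2(\eta-b)+\frac2{\sqrt3}\sqrt{\eta-b}$.
The lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1.1}]
Both $\sum_j\log^+|z_j|$ and $\sum_j\log^+|1/z_j|$ are at most $nh$,
which gives the first inequality in \eqref{1.3}. The second follows from
\eqref{4.1}, \eqref{4.2} and the Cauchy--Schwarz inequality.

To prove \eqref{1.2}, we may assume that $E<1$. Take $r=\kappa$ and
$K=\lfloor E^{-1/2}\rfloor$. All that we use about $E$ is that it bounds
the sum in Lemma \ref{lem4.1} and that $2h+r/2\le2E$. The latter shows
that the numbers $c_k=\frac1n\sum_je^{ik\theta_j}$ satisfy
\[
|c_k-e^{-kr/2}\sigma_k(P)|\le\frac kn\sum_j\left(|x_j|+\frac r2\right)
\le2kE.
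\]
Selberg's trigonometric polynomials $S^\pm$ of degree at most $K$
satisfy $S^-\le\chi_A\le S^+$ and $\int|S^\pm-\chi_A|\,d\mu=1/(K+1)$,
see \cite[Chapter 1]{Mon}. Their Fourier coefficients of index $\pm k$,
$k\ge1$, are therefore bounded by
\[
\beta_k:=\frac1{K+1}+\frac{|\sin\pi k\ell|}{\pi k}.
\]
Since $\sum_{k\le K}k\beta_k\le K$, we have
\begin{align*}
|\nu_P^*(A)-\ell|&\le\frac1{K+1}+2\sum_{k\le K}\beta_k|c_k|
\le\frac1{K+1}+4KE+2\sqrt E\Bigl(\sum_{k\le K}k\beta_k^2\Bigr)^{1/2}\\
&\le(5+\sqrt2)\sqrt E+\frac{2\sqrt E}\pi
\Bigl(\sum_{k\le K}\frac{\sin^2\pi k\ell}k\Bigr)^{1/2}.
\end{align*}
As $5+\sqrt2+2\sqrt3/\pi<8$, it remains to show that
\[
\sum_{k\le K}\frac{\sin^2\pi k\ell}k\le\frac12\log^+(K\ell)+3.
\]
Replacing $\ell$ by $1-\ell$ if necessary, we may assume that
$0<\ell\le1/2$. Let $m=\lfloor1/(2\ell)\rfloor\ge1/(4\ell)$. The terms
with $k\le m$ contribute at most $\pi m\ell\le\pi/2$. If $K>m$, partial
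summation bounds the rest by
\[
\sum_{m<k\le K}\frac{1-\cos2\pi k\ell}{2k}\le
\frac12\log\frac Km+\frac1{2(m+1)\sin\pi\ell}\le
\frac12\log(4K\ell)+\frac12.
\]
Since $\pi/2+\log2+1/2<3$, we are done.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor1.2}]
If the largest multiplicity is $o(n)$, then $\kappa(P_n)\to0$, and so
$E\to0$. Now \eqref{1.2} and \eqref{1.3} give $\nu_{P_n}\to\mu$.
Conversely, if a zero of $P_n$ has multiplicity at least $\alpha n$
along a subsequence, with $\alpha>0$, then every weak* limit of that
subsequence either has an atom or has mass less than $1$.
\end{proof}

\subsection{Proofs for Section 2}

We shall use the following consequence of \eqref{4.1}. If $R\in\Z[z]$ is
monic of degree $n$, $R(0)\ne0$ and $P(z)=z^nR(1/z)$, then $P(0)=1$ and
\begin{align}\label{4.4}
h(P)=\int\log^+|w|\,d\nu_R(w),\qquad
\eta(P)=\int\psi(\log^+|w|)\,d\nu_R(w).
\end{align}

\begin{proof}[Proof of Theorem \ref{thm2.1}]
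Let $N$ be the largest integer for which $(\eps/L)^2\ge t_0$, in the
notation of Proposition \ref{prop3.2}. For small $t_0$ we have
$(\eps/L)^2\le2t_0$ and $\log(1/t_0)\sim20L$. Take $\nu$ and $A$ from
that proposition. Let $J$ be the least positive integer with
$2^{-J}H(\nu)\le\eps$, so that $2^J\ll L^4$ and $J+1\ll\log L$. Apply
Theorem \ref{thm3.3}. Averaging each $\nu_j$ with its reflection in the
real axis does not change $H(\nu_j)$, so we may assume that the $\nu_j$
are symmetric. Put
\[
e_j:=|\nu_j|H(\nu_j)+\frac\eps{J+1}.
\]
Then $\sum_je_j\le3\eps$ by \eqref{3.1}, and hence
$\sum_j\sqrt{e_j}\le\sqrt{3(J+1)\eps}$. On the other hand,
\[
\sum_j\bigl(\nu_j(A)-|\nu_j|\mu(A)\bigr)\gg\sqrt{\eps L}.
\]
There is therefore an index $j$ with
$\nu_j(A)-|\nu_j|\mu(A)\gg\sqrt{e_jL/(J+1)}$. The probability measure
$\tau=\nu_j/|\nu_j|$ and the number $s=e_j/|\nu_j|^2$ satisfy
\begin{align}\label{4.5}
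H(\tau)\le s,\qquad\tau(A)-\mu(A)\gg\sqrt{\frac{sL}{\log L}},\qquad
\frac\eps L\le s\le3\cdot4^J\eps\ll\eps L^8.
\end{align}
Set $t=s^2$. Then $t_0\le t\ll t_0L^{18}$, so that $t$ lies in the
required interval and $\log(1/t)\sim20L$.

Let $\mu_s$ be the normalized arclength on the circle $|z|=e^s$, and let
$\omega=(\tau+\mu_s)/2$. For every nonzero $Q\in\Z[z]$, Jensen's formula
gives $\int\log|Q|\,d\mu_s\ge s\deg Q$, while
$\int\log|Q|\,d\tau\ge-s\deg Q$ by \eqref{4.5}. Thus Theorem
\ref{thm3.1} applies to $\omega$ and provides polynomials $R_m$. Their
reciprocals $P_m(z)=z^{\deg R_m}R_m(1/z)$ are irreducible for large $m$,
and \eqref{4.4} shows that
\[
h(P_m)\to s/2,\qquad\eta(P_m)\to\psi(s)/2\le t.
\]
The arc $A$ is symmetric, and the rays through its endpoints have
$\omega$-measure zero. Hence
\[
\nu_{P_m}^*(A)-\mu(A)\to\frac{\tau(A)-\mu(A)}2,
\]
and \eqref{2.2} follows from \eqref{4.5}.
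\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2.3}]
Suppose that $P$ has no zeros in the sector. Then \eqref{1.2}, with
$\ell=\gamma/\pi$, shows that $y=\ell/\sqrt E$ satisfies
$y\le\pi^{-1}\sqrt{2\log^+y}+8$. This forces $y<9$, that is,
$E\gg\gamma^2$. Since $\kappa\to0$ along an admissible sequence, we get
$\eta_\gamma\gg\gamma^4$.

For the upper bound, let $\gamma<\gamma'<\pi$ and
$\rho=\sec(\gamma'/2)$. The arc
$\{\rho e^{i\theta}:\gamma'\le|\theta|\le\pi\}$ is symmetric and has
capacity $\rho\cos(\gamma'/2)=1$. By the theorem of Fekete and Szeg\H{o}
\cite{FS}, each of its neighborhoods contains all zeros of infinitely
many monic irreducible integer polynomials. The degrees of these
polynomials are unbounded. Passing to the reciprocals and using
\eqref{4.4}, we obtain $\eta_\gamma\le\psi(\log\rho)\le\log^2\rho$. Now
let $\gamma'\to\gamma$. Every polynomial without zeros in the sector has
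$D(P)\ge\gamma/\pi$, which gives the last assertion.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop2.4}]
Let $\Phi_q$ be the $q$th cyclotomic polynomial and $\varphi$ Euler's
function. For $0<\alpha<1$, put
\[
D_q(\alpha):=\#\{1\le a\le\alpha q:(a,q)=1\}-\alpha\varphi(q).
\]
For $k\ne0$, the $k$th Fourier coefficient of $D_q$ has modulus
$|c_q(k)|/(2\pi|k|)$, where $c_q(k)$ is the Ramanujan sum. If $q$ is
squarefree and $k$ is a positive divisor of $q$, then
$|c_q(k)|=\varphi(k)$. For squarefree $q$, Bessel's inequality thus
gives
\[
\frac{2\pi^2}{\varphi(q)}\int_0^1D_q(\alpha)^2\,d\alpha\ge
\prod_{p\mid q}\frac{1+(1-1/p)^2}{p-1}\ge\prod_{p\mid q}\frac2p.
\]
The sum of the last product over squarefree $q\le X$ is $\gg\log^2X$.
So for large $X$ there are a number $\alpha$ and a set
$\mathcal Q\subset[1,X]$, on which $D_q=D_q(\alpha)$ has constant sign,
such that
\[
S:=\sum_{q\in\mathcal Q}\frac{D_q^2}{\varphi(q)}\gg\log^2X.
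\]
Since $|D_q|\le\varphi(q)$, both $S$ and $\sum_{q\in\mathcal Q}|D_q|$
are at most $X^2$. Let $B$ be a large power of $2$, put $T=B/X^2$, and
take
\[
P(z)=(z^B+1)\prod_{q\in\mathcal Q}\Phi_q(z)^{m_q},\qquad
m_q=\left\lfloor\frac{T|D_q|}{\varphi(q)}\right\rfloor.
\]
Then $B\le n\le2B$. As $B\to\infty$ with $X$ fixed,
\[
n^2\kappa=B+\sum_{q\in\mathcal Q}m_q^2\varphi(q)\sim T^2S,\qquad
nD(P)\ge\sum_{q\in\mathcal Q}m_q|D_q|-1\sim TS.
\]
For large $B$ we obtain $X^{-4}\ll\kappa\ll X^{-2}$ and
$D(P)\gg\sqrt{\kappa S}\gg\sqrt\kappa\log(1/\kappa)$.
\end{proof}

\subsection{Proofs for Section 3}

\begin{proof}[Proof of Proposition \ref{prop3.2}]
We identify $\T$ with $\R/\Z$ through $x\mapsto e^{2\pi ix}$. Put
$\delta=N^{-5}$ and $\ell=N\delta=N^{-4}$, so that $\eps=\delta^2/L$.
Choose a smooth even function $B:\R\to[0,\delta]$ that is supported in
$\ell\le|x|\le2\ell$, equals $\delta$ for
$\ell+\delta\le|x|\le2\ell-\delta$, and satisfies $|B'|\ll1$ and
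$|B''|\ll1/\delta$. In this proof $p$ runs over the primes in $(N,N^2]$.
By Mertens' theorem, $w:=(\sum_p1/p)^{-1}\ll1$. Define even periodic
functions
\[
f(x):=\sum_{j\in\Z}B(x-j),\qquad
g(x):=\sum_p\frac wp\sum_{j\in\Z,\ p\nmid j}B(px-j),\qquad W:=f-g.
\]
The purpose of $g$ is to cancel the averages of $f$ over roots of unity.

The term $B(px-j)$ is supported within $2\delta$ of $j/p$. The fractions
$j/p$ with $p\nmid j$ are at least $N^{-4}$ apart, and at least $N^{-2}$
away from $\Z$. Hence all the terms in $f$ and $g$ have disjoint
supports, and $|W'|\ll1$, $|W''|\ll N^7$. Moreover,
\begin{align}\label{4.6}
\int_0^1g\le\int_0^1f\le2\ell\delta,\qquad
\int_0^1W=\sum_p\frac w{p^2}\int_0^1f\le2\delta^2.
\end{align}
Let
\[
G(x):=\frac12\int_{-1/2}^{1/2}
\frac{W(x+t)+W(x-t)-2W(x)}{\sin^2\pi t}\,dt.
\]
The identity $\int_0^1\sin^2(\pi kt)/\sin^2(\pi t)\,dt=|k|$ gives
$\hat G(k)=-2|k|\hat W(k)$. The numerator in the definition of $G$ is
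$O(\min(N^7t^2,|t|))$, so $|G|\ll L$. For a sufficiently small absolute
constant $c_0>0$, the formula
\[
d\nu:=\left(1+\frac{c_0}LG\right)dx
\]
therefore defines a symmetric probability measure. Comparing Fourier
coefficients, we see that
\begin{align}\label{4.7}
u_\nu(e^{2\pi ix})=\frac{c_0}L\left(W(x)-\int_0^1W\right).
\end{align}

We first estimate the energy. By Parseval's identity,
\[
I(\nu)=\frac{c_0^2}{2L^2}\int_{-1/2}^{1/2}\int_0^1
\frac{|W(x+t)-W(x)|^2}{\sin^2\pi t}\,dx\,dt.
\]
The function $B(\cdot+t)-B$ has supremum norm $O(\min(|t|,\delta))$ and
$L^1$ norm $O(\delta\min(|t|,\ell))$. Consequently,
\[
\iint_{\R^2}\frac{|B(x+t)-B(x)|^2}{t^2}\,dx\,dt\ll
\delta^2\left(1+\log\frac\ell\delta\right)\ll\delta^2L.
\]
This integral is unchanged when $B(x)$ is replaced by $B(px-j)$. Since
the supports are disjoint, at most two terms of $W$ contribute to any
difference $W(x+t)-W(x)$. Thus
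\[
I(\nu)\ll\frac{c_0^2}{L^2}\,\delta^2L
\left(1+\sum_p(p-1)\frac{w^2}{p^2}\right)\ll c_0^2\eps.
\]
We fix $c_0$ so small that $I(\nu)\le\eps$.

Next, let $A=[-\ell,\ell]$. The function $W$ vanishes on $A$, so that
$G(x)=\int_{-1/2}^{1/2}W(y)\sin^{-2}\pi(y-x)\,dy$ for $|x|<\ell$. The
support of $g$ is at distance $\gg N^{-2}$ from $A$. Using \eqref{4.6},
we get
\[
\int_AG\ge\frac\delta{\pi^2}\int_0^\ell\int_{\ell+\delta}^{2\ell-\delta}
\frac{dy\,dx}{(y-x)^2}-O(\ell^2\delta N^4)
=\frac\delta{\pi^2}\bigl(L-O(1)\bigr).
\]
Hence $\nu(A)-\mu(A)\gg\delta=\sqrt{\eps L}$.

It remains to bound $H(\nu)$. Let $Q\ne\pm z$ be irreducible of degree
$d\ge1$, and write $h=h(Q)$. Expanding $u_\nu$ at the zeros of $Q$, and
noting that $\hat\nu(k)$ and $\sigma_k(Q)$ are real, we have
\[
\frac1d\int\log|Q|\,d\nu=h-\sum_{k=1}^\infty
\frac{\hat\nu(k)\,\sigma_k(Q)}k.
\]
Take $r=N^{-20}$. Since $|\sigma_k(Q)|\le1$ and
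$\sum_{k\ge1}|\hat\nu(k)|\ll\|W''\|_{L^2}\ll N^7$, inserting the factors
$e^{-kr/2}$ changes the sum by $O(rN^7)$, which is less than $\eps$. The
Cauchy--Schwarz inequality and Lemma \ref{lem4.1}, with $\kappa=1/d$,
now give
\begin{align}\label{4.8}
\frac1d\int\log|Q|\,d\nu\ge h-\sqrt{\eps\,(2h+r+20L/d)}-\eps.
\end{align}
If $d\ge1/\eps$, then $L/d\le\eps L$. If $d<1/\eps$ and $\pm Q$ is not
cyclotomic, then Dobrowolski's theorem \cite{Do} gives
$\log M(Q)\gg(\log2d)^{-3}$, and so $L/d\ll L^4h$. In both cases the
square root in \eqref{4.8} is $O(\sqrt{\eps L^4h}+\eps\sqrt L)$, which
is at most $h+O(\eps L^4)$. So the left side of \eqref{4.8} is at least
$-O(\eps L^4)$.

Finally, let $Q=\pm\Phi_q$ with $\varphi(q)<1/\eps$. Then
$q\le2\varphi(q)^2\le N^{21}$. Write $\mathcal A_mF$ for the average of
a periodic function $F$ over the fractions $a/m$ with $(a,m)=1$. By
\eqref{4.6} and \eqref{4.7},
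\begin{align}\label{4.9}
\frac1d\int\log|Q|\,d\nu\ge\frac{c_0}L
\left(\mathcal A_qW-2\delta^2\right).
\end{align}
Since $B\ge0$, we have $W(x)\ge f(x)-\sum_p(w/p)f(px)$. The
$\mathcal A_q$-average of $f(px)$ equals $\mathcal A_qf$ if $p\nmid q$,
and $\mathcal A_{q/p}f$ if $p\mid q$. As $\sum_pw/p=1$ and $f\ge0$, it
follows that
\[
\mathcal A_qW\ge-\sum_{p\mid q}\frac wp\,\mathcal A_{q/p}f.
\]
This sum has at most $21$ terms. Because $f(0)=0$, there are at most
$4\ell m$ residues $a$ modulo $m$ with $f(a/m)\ne0$. Hence
$\mathcal A_mf\le4\delta\ell m/\varphi(m)\ll\delta\ell L$ for
$m\le N^{21}$, and
\[
\mathcal A_qW\ge-O(\delta\ell L/N)=-O(\delta^2L).
\]
The right side of \eqref{4.9} is therefore at least $-O(\eps L)$. This
proves that $H(\nu)\ll\eps L^4$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm3.3}]
We identify measures with their densities in $L^2(\mu)$. Let $\F$ be a
finite set of distinct irreducible polynomials $Q_i$, one of which is
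$z$, with degrees $d_i\ge1$ and leading coefficients $q_i\ge1$. Put
$v_i=d_i^{-1}\log|Q_i|$, and
\[
H_\F(\tau):=\max_i\left(-\int v_i\,d\tau\right)\ge0.
\]
We claim that every positive measure $\omega$ on $\T$ with bounded
density and mass $2\lambda>0$ is a sum $\tau+\rho$ of two positive
measures of mass $\lambda$ such that
\begin{align}
2\lambda H_\F(\tau)&\le I(\omega)-I(\rho),\label{4.10}\\
H_\F(\rho)&\le\max\left\{H_\F(\omega),\ \frac{I(\omega)}{2\lambda}
\right\}.\label{4.11}
\end{align}

Let $X$ be the set of measures $\rho$ with $0\le\rho\le\omega$ and
$|\rho|=\lambda$. It is convex and weakly compact. Let $Y$ be the
simplex of vectors $c=(c_i)$ with $c_i\ge0$ and $\sum_ic_i=\lambda$, and
write $v_c=\sum_ic_iv_i$. The function
\[
(\rho,c)\mapsto\frac12I(\rho)-\int v_c\,d(\omega-\rho)
\]
is convex and weakly continuous in $\rho\in X$, and affine in $c\in Y$.
By the minimax theorem \cite{Si}, it has a saddle point $(\rho,c)$,
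minimal in $\rho$ and maximal in $c$. Put $\tau=\omega-\rho$ and
$s=H_\F(\tau)$. Maximality in $c$ means that
\begin{align}\label{4.12}
\int v_i\,d\tau=-s\quad\text{whenever }c_i>0.
\end{align}
Minimality in $\rho$ gives $\int(v_c-u_\rho)\,d(\rho'-\rho)\ge0$ for all
$\rho'\in X$.

Let $a$ be the essential supremum of $v_c-u_\rho$ with respect to
$\rho$, which is finite. Then $v_c-u_\rho\ge a$ holds $\tau$-almost
everywhere. Otherwise, for some $a'<a$, we could move a small part of
$\rho$ from the set $\{v_c-u_\rho>a'\}$ to the set $\{v_c-u_\rho<a'\}$
without leaving $X$, and this would contradict minimality.

We now use the principle of domination \cite[Theorem II.3.2]{ST}. It
states that if $\rho$ and $\sigma$ are compactly supported positive
measures, $\rho$ has finite energy, $|\sigma|\le|\rho|$, and
$u_\sigma-u_\rho$ is bounded above by a constant $\rho$-almost
everywhere, then the same bound holds on all of $\C$. Up to an additive
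constant, $v_c$ has the form $u_\sigma$ with $|\sigma|=\lambda$. Hence
\begin{align}\label{4.13}
v_c\le u_\rho+a\quad\text{on }\C,
\end{align}
with equality $\tau$-almost everywhere. Letting $z\to\infty$, we find
that $a\ge\sum_ic_id_i^{-1}\log q_i\ge0$. Integrating the equality
against $\tau$ and using \eqref{4.12}, we get
$-\int u_\rho\,d\tau=\lambda(s+a)$. Therefore
\[
I(\omega)=I(\rho)+I(\tau)+2\lambda(s+a).
\]
All the terms on the right are nonnegative. This proves \eqref{4.10},
and also that $a\le I(\omega)/(2\lambda)$.

If $c_i>0$, then \eqref{4.12} gives
$\int v_i\,d\rho=\int v_i\,d\omega+s\ge-H_\F(\omega)$. If $c_i=0$, then
\eqref{4.13} gives
\begin{align*}
d_i\int v_i\,d\rho&=\lambda\log q_i+\sum_{Q_i(\zeta)=0}u_\rho(\zeta)
\ge\lambda\log q_i+\sum_{Q_i(\zeta)=0}v_c(\zeta)-ad_i\\
&=\sum_{l\ne i}\frac{c_l}{d_l}\log|\operatorname{Res}(Q_i,Q_l)|-ad_i
\ge-ad_i,
\end{align*}
because the resultants are nonzero integers. This proves \eqref{4.11}
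and the claim.

Starting from $\rho_0=\nu$, apply the claim $J$ times to write
$\rho_{j-1}=\nu_j+\rho_j$ with $|\nu_j|=|\rho_j|=2^{-j}$, and put
$\nu_{J+1}=\rho_J$. By \eqref{4.10}, we have $I(\rho_j)\le I(\nu)$ for
all $j$, and
\[
\sum_{j=1}^J|\nu_j|H_\F(\nu_j)\le\frac12I(\nu).
\]
By \eqref{4.11} and induction,
$H_\F(\rho_J)\le\max\{H(\nu),2^{J-1}I(\nu)\}$. Together these give
\eqref{3.1} with $H_\F(\nu_j)$ in place of $H(\nu_j)$.

Now let $\F$ run through an increasing sequence of finite sets that
exhausts the irreducible polynomials up to sign. Pass to a subsequence
along which the $J+1$ pieces converge weakly in $L^2(\mu)$. The limits
are positive, have the same masses, and sum to $\nu$. Since $H_\F$
increases with $\F$ and is weakly continuous for fixed $\F$, the limits
satisfy the inequality for every $\F$. Taking the supremum over $\F$, we
obtain \eqref{3.1}.
\end{proof}

\end{document}
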